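\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,latexsym}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\A{{\mathbb A}}
\def\FF{{\mathcal F}}
\def\CC{{\mathcal C}}
\def\EE{{\mathcal E}}
\def\UU{{\mathcal U}}
\def\PP{{\mathcal P}}
\def\HH{{\mathcal H}}
\def\Sel{{\rm Sel}}
\def\Avg{{\rm Avg}}
\def\PGL{{\rm PGL}}
\def\ord{{\rm ord}}
\def\nr{{\rm nr}}
\def\clean{{\rm clean}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent {\bf Proof:}}{$\Box$ \vspace{2 ex}}

\title{The joint distribution of $2$-Selmer groups of consecutive elliptic
curves, and the existence of every finite pattern of ranks 0 and 1}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

To a triple of integers $t=(a,b,c)$ we attach the cubic
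$f_t(x)=x^3+ax^2+bx+c$, its discriminant $\Delta(t)$, and, when
$\Delta(t)\neq0$, the elliptic curve $E_t=E_{a,b,c}:y^2=f_t(x)$.  We order
triples by their {\it height}
$$H(t):=\max\{a^6,\,4|b|^3,\,27c^2\}.$$
For $a=0$ we recover the curves $E_{A,B}:y^2=x^3+Ax+B$ and their naive height.
By a {\it positive proportion} we always mean a set of positive lower density.

Bhargava and Shankar \cite{BS2,BS3} showed that the $2$- and $3$-Selmer groups
of elliptic curves have average sizes $3$ and $4$, and they deduced that rank
$0$ occurs for a positive proportion of curves.  Bhargava and Skinner
\cite{BSk} did the same for rank $1$.  These theorems concern one curve at a
time.  Behind them lies the expectation that the rank behaves like the toss of a
fair coin with faces $0$ and $1$.  If that is so, then every finite string of
$0$'s and $1$'s should appear as a coefficient of the equation runs through
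consecutive integers.  We prove this for the coefficient of $x^2$:

\begin{theorem}\label{thrank}
Let $h_1,\ldots,h_k$ be distinct integers, and let $r_1,\ldots,r_k\in\{0,1\}$.
Then for a positive proportion of triples $(a,b,c)$, the curve $E_{a+h_i,b,c}$
has rank $r_i$ for every $i$.
\end{theorem}

In particular, there are arbitrarily long runs of consecutive curves of rank
$0$, and of rank $1$.  When some $r_i$ is $1$, we pass from the Selmer group to
a rational point by the converse theorem of the recent preprint \cite{O1}.
Theorems \ref{thsel} and \ref{thshort} and Corollary \ref{corroot} below do not
depend on it.

Taking every $r_i$ equal to $1$, we obtain:

\begin{corollary}\label{cordense}
For every $k$, the rational points are Zariski dense on the variety
$$y_i^2=x_i^3+(a+i)x_i^2+bx_i+c\qquad(1\leq i\leq k)$$
in $\A^{2k+3}$.
\end{corollary}

Theorem \ref{thrank} comes from a more precise result.  Write $\Sel(E)$ for the
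$2$-Selmer group of $E$, and $s(E)$ for its dimension over $\F_2$.  Poonen and
Rains \cite{PR} conjecture that $s(E)=j$ with probability
$$\alpha_j:=\prod_{n\geq0}(1+2^{-n})^{-1}\,\prod_{n=1}^{j}\frac{2}{2^n-1}.$$
For $\Sigma\subset\Z_{\geq0}$, put $\alpha(\Sigma)=\sum_{j\in\Sigma}\alpha_j$.
We show that, in suitable congruence families, any number of neighboring curves
follow this law {\it independently}, up to an arbitrarily small error:

\begin{theorem}\label{thsel}
Let $h_1,\ldots,h_k$ be distinct integers, and let $\epsilon>0$.  Every residue
class in $\Z^3$ contains a nonempty family $\FF$, defined by finitely many
congruence conditions, with the following property.  For all sets
$\Sigma_1,\ldots,\Sigma_k\subset\Z_{\geq0}$, the upper and lower densities in
$\FF$ of
$$\{(a,b,c):\ s(E_{a+h_i,b,c})\in\Sigma_i\ \mbox{ for }1\leq i\leq k\}$$
lie within $\epsilon$ of $\alpha(\Sigma_1)\cdots\alpha(\Sigma_k)$.
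\end{theorem}

Thus every finite string of nonnegative integers occurs as a string of
$2$-Selmer ranks, for a positive proportion of triples.  For the root number
$w(E)$, this gives:

\begin{corollary}\label{corroot}
Let $h_1,\ldots,h_k$ be distinct integers.  Each of the $2^k$ possible values of
$$\bigl(w(E_{a+h_1,b,c}),\ldots,w(E_{a+h_k,b,c})\bigr)$$
is taken by a positive proportion of triples $(a,b,c)$.
\end{corollary}

For short Weierstrass equations we may shift both coefficients at once,
provided that the shifts are sufficiently divisible:

\begin{theorem}\label{thshort}
Given $k$ and $\epsilon>0$, there is a positive integer $m$ with the following
property.  For any distinct pairs $(A_1,B_1),\ldots,(A_k,B_k)\in m\Z^2$, there
is a nonempty family $\FF\subset\Z^2$, defined by finitely many congruence
conditions, in which the curves $E_{A+A_i,B+B_i}$ satisfy the conclusion of
Theorem~$\ref{thsel}$.
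\end{theorem}

These results fall short of the conjectures that motivate them.  The families
$\FF$ have very small density.  We therefore do not obtain the Poonen--Rains
conjecture, or the equidistribution of root numbers, for the family of all
curves, and we do not improve the known bounds on the average rank.  Nor can we
take $m=1$ in Theorem \ref{thshort}.

Let us compare with what was known.  Bhargava and Shankar \cite{BS5} proved that
at least $83.75\%$ of elliptic curves have rank at most $1$.  By a union bound,
this gives runs of six consecutive curves of rank at most $1$, but it does not
say which ranks occur in the run.  Szemer\'edi's theorem gives long progressions
of curves of equal rank, but with a common difference that cannot be
prescribed.  Among the quadratic twists of one curve, far more is known, by the
work of Heath-Brown \cite{HB}, Swinnerton-Dyer \cite{SD},
Klagsbrun--Mazur--Rubin \cite{KMR}, and Smith \cite{Sm}.  There, however, the
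root number is a periodic function of the squarefree twisting parameter.  In our
families it involves the M\"obius function of the discriminant.  Corollary
\ref{corroot} is thus closer to the problem of sign patterns of the Liouville
function, for which see \cite{Hi,MRT}.  We know of no earlier result that
prescribes arbitrarily long patterns of ranks or root numbers, at fixed shifts,
in the family of all elliptic curves.

\vspace{.09in}
A direct approach to Theorem \ref{thsel} would require counting $k$-tuples of
binary quartic forms with related invariants.  We avoid this: the only counts we
use are those of \cite{BS2}, for one curve at a time.  The independence comes
instead from the way that shifts interact with quadratic twists.  Put
$$d*(a,b,c):=(da,d^2b,d^3c),$$
so that $E_{d*t}$ is the twist of $E_t$ by $d$.  Twisting by $d$ turns the
pattern of shifts $h_1,\ldots,h_k$ into a dilated copy of itself.  The proof has
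three steps.

\begin{itemize}
\item We find a finite set $V$ of shifts that contains far more dilated copies
of the pattern than it has points.  For $u$ in a suitable residue class, each
copy inside $u+V$ can be untwisted to give $k$ curves in the original pattern.

\item We impose congruence conditions on $u$ so that, for each $v\in V$, the
$2$-Selmer group of the relevant twist of $E_{u+v}$ by $d$ depends only on
finitely many Legendre symbols of $d$.  We call these symbols the {\it label} of
the twist.  For most $u$, the Selmer rank is close to Poonen--Rains distributed
as a function of the label.

\item We choose the labels at random, independently for each point of each copy.
We know nothing about how the Selmer groups of the various curves $E_{u+v}$ are
related.  But each point of $V$ carries only a bounded amount of relevant
information, and copies greatly outnumber points.  One choice of labels
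therefore produces independence for all possible relations at once.
\end{itemize}

Several ingredients are borrowed.  The comparison of Selmer groups under
twisting is due to Kramer \cite{Kr} and Mazur--Rubin \cite{MR}, and the Markov
chain behind the second step is that of \cite{SD,KMR}.  Dilations were used to
study multiplicative functions at consecutive integers by Heath-Brown \cite{HB2}
and Hildebrand \cite{Hi}.  The sets in the first step are elementary examples of
the kind met in the arithmetic Kakeya problem \cite{KT}.

In Section 2, we put the counting theorems of \cite{BS2} into the form that we
need.  In Section 3, we derive the Poonen--Rains distribution among the twists
of a single curve.  In Section 4, we construct the sets $V$ and the labels.  We
prove Theorems \ref{thsel} and \ref{thshort} in Section 5, and we deduce the
statements on ranks and root numbers in Section 6.

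\section{The average number of $2$-Selmer elements having prescribed
ramification}

Throughout, $\Lambda$ denotes either $\Z^3$ or its sublattice $\{0\}\times\Z^2$.
For $\CC\subset\Lambda$, let $\CC(X)$ be the set of elements of $\CC$ of height
less than $X$.  For a function $\phi\geq0$ on $\CC$, put
$$\Avg(\phi;\CC):=\limsup_{X\to\infty}\frac1{\#\CC(X)}\sum_{t\in\CC(X)}\phi(t).$$
For $p\leq\infty$, let $L_p(E)\subset H^1(\Q_p,E[2])$ be the image of
$E(\Q_p)/2E(\Q_p)$ under the Kummer map.  Thus $\Sel(E)$ consists of the classes
in $H^1(\Q,E[2])$ that lie in $L_p(E)$ for every $p\leq\infty$.

\subsection{Primes of type $I_2$}

We call an odd prime $p$ a {\it switch} for $E$ if $E$ has multiplicative
reduction at $p$ and its minimal discriminant has valuation $2$ there.  For a
class $\sigma$ in $H^1(\Q,E[2])$ or $H^1(\Q_p,E[2])$, we set
$\lambda_p(\sigma)=1$ if $\sigma$ is unramified at $p$, and
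$\lambda_p(\sigma)=-1$ otherwise.

\begin{lemma}\label{lemswitch}
Let $p$ be a switch for $E$, and let $K/\Q_p$ be the unramified quadratic
extension.  The group of norms from $E(K)$ has index $2$ in $E(\Q_p)$, and it
consists exactly of the points whose Kummer class is unramified.
\end{lemma}

\begin{proof}
Let $E^0$ denote the points having nonsingular reduction.  The geometric
component group is $\Z/2\Z$, so $E^0$ has index $2$ in $E$ over every unramified
extension of $\Q_p$.  The norm acts on the component group as multiplication by
$2$, so every norm lies in $E^0(\Q_p)$.  Conversely, the norm maps $E^0(K)$ onto
$E^0(\Q_p)$, by Lang's theorem and Hensel's lemma.  Finally, $E^0(\Q_p^\nr)$ is
$2$-divisible because $p$ is odd.  Hence $2E(\Q_p^\nr)=E^0(\Q_p^\nr)$, which
gives the last assertion.
\end{proof}

If $P$ is a set of $\nu\geq1$ switches for $E$, we define
\begin{equation}\label{eqbias}
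B_P(E):=\sum_{0\neq\sigma\in\Sel(E)}\;
\Bigl|\frac1\nu\sum_{p\in P}\lambda_p(\sigma)\Bigr|.
\end{equation}
When $B_P(E)$ is small, every nonzero Selmer element is ramified at about half
of the primes in $P$.

\subsection{Averages over congruence families}

We use the results of Bhargava and Shankar in the following form.

\begin{theorem}[Bhargava--Shankar]\label{thBS}
Let $T$ be a finite set of primes containing $2$ and $3$.  For each $p\in T$,
let $F_p\subset\Z_p^2$ be a nonempty compact open set of pairs $(A,B)$ such that
$4A^3+27B^2\neq0$ and $(A,B)\notin p^4\Z_p\times p^6\Z_p$.  Let $F$ be the set
of integer pairs lying in every $F_p$, and let $F^\flat\subset F$ be the subset
on which $p^2\nmid 4A^3+27B^2$ for all $p\notin T$.  Order these sets by naive
height.
\begin{itemize}
\item[{\rm (a)}] The density of $F^\flat$ in $F$ exists and is at least
$\prod_{p\notin T}(1-2p^{-2})$.
\item[{\rm (b)}] Let $P\subset T$ be a set of $\nu\geq0$ primes that are
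switches for every curve in $F$, and let $(\varepsilon_p)\in\{\pm1\}^P$.  The
average over $F^\flat$ of the number of nonzero $\sigma\in\Sel(E_{A,B})$ with
$\lambda_p(\sigma)=\varepsilon_p$ for all $p\in P$ is $2^{1-\nu}$.
\end{itemize}
\end{theorem}

The family $F^\flat$ is large in the sense of \cite{BS2}.  Part (a) follows from
the count of curves in a large family \cite[Theorem 3.17]{BS2}, since for
$p\geq5$ the condition $p^2\mid4A^3+27B^2$ has density $(2p-1)/p^3$.  Part (b)
with $P$ empty is \cite[Theorem 3.1]{BS2}.

The general case of (b) is an instance of the equidistribution of Selmer
elements (compare \cite[\S12]{BG}), and it is given by the same count.  Indeed,
in \cite[\S3]{BS2} the nonzero Selmer elements are counted as orbits of integral
binary quartic forms, by applying \cite[Theorem 2.21]{BS2} to a product of local
weights.  The resulting factor at $p$ is a constant times the integral over
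$F_p$ of $\#L_p(E)/\#E(\Q_p)[2]$, in which each element of $L_p(E)$ contributes
equally.  Now the class of a quartic form is unramified at $p$ precisely when
the form has a zero over $\Q_p^\nr$.  This condition is
$\PGL_2(\Q_p)$-invariant, and it is locally constant on forms of nonzero
discriminant.  So it, or its negation, may be included in the weight at $p$.  By
Lemma \ref{lemswitch}, doing so halves the factor at each $p\in P$.

We next transfer Theorem \ref{thBS} to $\Lambda$.  Let $T$ be a finite set of
primes containing $2$ and $3$.  A {\it $T$-family} is a nonempty union $\CC$ of
residue classes in $\Lambda$, modulo an integer whose prime factors lie in $T$,
such that $\ord_p\Delta$ is bounded on $\CC$ for each $p\in T$.  We call
$t\in\Lambda$ {\it clean} if $p^2\nmid\Delta(t)$ for all $p\notin T$.

\begin{proposition}\label{propcount}
There is an absolute constant $C$ with the following property.  Let $\CC$ be a
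$T$-family, and let $P\subset T$ be a set of $\nu\geq1$ primes that are switches
for $E_t$ for all $t\in\CC$.  Then
\begin{eqnarray*}
\Avg(1-1_\clean;\,\CC)&\leq&C\sum_{p\notin T}p^{-2},\\
\Avg(1_\clean\cdot(\#\Sel(E_t)-1);\,\CC)&\leq&C,\\[.05in]
\Avg(1_\clean\cdot B_P(E_t);\,\CC)&\leq&C\nu^{-1/2}.
\end{eqnarray*}
\end{proposition}

\begin{proof}
By subdividing, we may assume that $\CC$ is a single class modulo a high power
$Q$ of $\prod_{p\in T}p$.  We have $E_t\cong E_{A,B}$, where
$$A=81b-27a^2,\qquad B=729c-243ab+54a^3,\qquad 4A^3+27B^2=-3^{12}\Delta(t).$$
For fixed $a$, the map $(b,c)\mapsto(A,B)$ identifies the corresponding slice of
$\CC$ with a coset $F_a$ of a lattice of index $3^{10}Q^2$ in $\Z^2$.  The
substitution $x\mapsto x+Q$ in $f_t$ preserves both $\CC$ and $(A,B)$, and it
replaces $a$ by $a+3Q$.  Hence at most three different cosets $F_a$ occur.

If $H(t)<X$, then $(A,B)$ has naive height less than $C_1X$, for an absolute
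constant $C_1$.  A nonempty slice of $\CC(X)$, and the part of $F_a$ of height
less than $C_1X$, both have cardinality asymptotic to an absolute constant times
$X^{5/6}/Q^2$.  It therefore suffices to prove the three bounds for averages
over a coset $F_a$.

Let $g$ be the largest integer composed of primes in $T$ such that $g^4\mid A$
and $g^6\mid B$.  Since $\ord_p\Delta$ is bounded for $p\in T$, the integer $g$
is constant on $F_a$ once $Q$ is a high enough power.  The pairs
$(A/g^4,B/g^6)$ then form a set $F$ as in Theorem \ref{thBS}, and the clean
elements correspond to $F^\flat$.  Part (a) gives the first bound.  By part (b),
the average of $\#\Sel-1$ over $F^\flat$ is $2$.  The average of $B_P$ is twice
the expected absolute value of the mean of $\nu$ independent uniform signs,
and so it is at most $2\nu^{-1/2}$.
\end{proof}

\section{The distribution of $2$-Selmer ranks among the twists of one curve}

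We write $E^{(d)}$ for the quadratic twist of $E$ by $d$, and we identify
$E^{(d)}[2]$ with $E[2]$.  The Selmer groups of all twists of $E$ then lie in
the same group $H^1(\Q,E[2])$.

\subsection{The effect of twisting on the local conditions}

The following facts are due to Kramer \cite{Kr} and Mazur--Rubin; see
\cite[Theorem 2.7 and Lemmas 2.9 and 2.10]{MR}.

\begin{lemma}\label{lemMR}
Let $d$ be a nonsquare integer, and let $E'=E^{(d)}$.
\begin{itemize}
\item[{\rm (a)}] The group $L_p(E)\cap L_p(E')$ is the Kummer image of the group
of norms from $E(\Q_p(\sqrt d))$.
\item[{\rm (b)}] We have $L_p(E)=L_p(E')$ in each of the following cases:
\begin{itemize}
\item $d$ is a square in $\Q_p$;
\item $p$ is an odd prime and $E(\Q_p)[2]=0$;
\item $p$ is an odd prime not dividing $d$, and $E$ has either good reduction at
$p$, or multiplicative reduction with discriminant of odd valuation.
\end{itemize}
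\item[{\rm (c)}] We have
$s(E')\equiv s(E)+\sum_{p\leq\infty}\dim L_p(E)/(L_p(E)\cap L_p(E'))\pmod2$.
\end{itemize}
\end{lemma}

Let $P=\{p_1,\ldots,p_\nu\}$ be a set of switches for $E$, and let
$\Omega=\{\pm1\}^\nu$.  A {\it cube of twists} is a collection of curves
$E^\omega=E^{(d_\omega)}$, indexed by $\omega\in\Omega$, such that
$\bigl(\frac{d_\omega}{p_j}\bigr)=\omega_j$ for all $j$, and such that
$L_p(E^\omega)$ is independent of $\omega$ at every place $p\notin P$.  Note
that each $p_j$ is a switch for each $E^\omega$.

\begin{lemma}\label{lemstep}
In a cube of twists, suppose that $\omega$ and $\omega'$ differ exactly in the
$j$th coordinate.  If every element of $\Sel(E^\omega)$ is unramified at $p_j$,
then $s(E^{\omega'})=s(E^\omega)+1$.  Otherwise $s(E^{\omega'})=s(E^\omega)-1$.
\end{lemma}

\begin{proof}
The local conditions of the two curves agree away from $p_j$.  By Lemmas
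\ref{lemswitch} and \ref{lemMR}(a), their intersection at $p_j$ has index $2$ in
each of them, and it consists of the unramified classes in either one.  So the
intersection $S_0$ of the two Selmer groups has index at most $2$ in each, and
it consists of the elements of either group that are unramified at $p_j$.  By
Lemma \ref{lemMR}(c), the two Selmer ranks have opposite parity.  Hence exactly
one of the two Selmer groups equals $S_0$.
\end{proof}

\subsection{The Poonen--Rains distribution}

For a cube of twists, let $\pi_n$ be the proportion of $\omega\in\Omega$ with
$s(E^\omega)=n$, and put $\|\pi-\alpha\|=\sum_n|\pi_n-\alpha_n|$.  Let
$\overline B$ and $\overline S$ be the means over $\Omega$ of $B_P(E^\omega)$
and of $\#\Sel(E^\omega)-1$, respectively.

\begin{proposition}\label{propcube}
For each integer $R\geq1$ there is a constant $K_R$, depending only on $R$, such
that every cube of twists satisfies
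$$\|\pi-\alpha\|\;\leq\;2\Bigl(K_R\,\overline B+2^{-R}\,\overline S
+5\sum_{n>R}\alpha_n\Bigr).$$
\end{proposition}

\begin{proof}
Let $U(\omega)$ be the proportion of primes in $P$ at which every element of
$\Sel(E^\omega)$ is unramified.  By Lemma \ref{lemswitch}, each $\lambda_p$ with
$p\in P$ is a character of $\Sel(E^\omega)$.  Therefore
$$U(\omega)=2^{-s(E^\omega)}\sum_{\sigma\in\Sel(E^\omega)}\frac1\nu
\sum_{p\in P}\lambda_p(\sigma),
\qquad\mbox{and so}\qquad
\bigl|U(\omega)-2^{-s(E^\omega)}\bigr|\leq B_P(E^\omega).$$
We count in two ways the pairs of neighboring points of $\Omega$ whose Selmer
ranks are $n$ and $n+1$.  By Lemma \ref{lemstep}, this gives
$$\sum_{s(E^\omega)=n}U(\omega)=\sum_{s(E^\omega)=n+1}(1-U(\omega)),$$
whence $|2^{-n}\pi_n-(1-2^{-n-1})\pi_{n+1}|\leq\overline B$.

The numbers $\alpha_n$ satisfy $2^{-n}\alpha_n=(1-2^{-n-1})\alpha_{n+1}$
exactly.  Thus the ratios $\rho_n=\pi_n/\alpha_n$ satisfy
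$|\rho_n-\rho_{n+1}|\leq2^n\overline B/\alpha_n$.  With
$K_R=\sum_{n<R}2^n/\alpha_n$, we get $|\rho_n-\rho_0|\leq K_R\overline B$ for
all $n\leq R$.  Moreover, $\sum_{n>R}\pi_n\leq2^{-R}\overline S$ and
$\rho_0\leq1/\alpha_0<5$.  Hence
$$\sum_n|\pi_n-\rho_0\alpha_n|\;\leq\;
K_R\overline B+2^{-R}\overline S+5\sum_{n>R}\alpha_n.$$
Since $\sum\pi_n=\sum\alpha_n=1$, the right hand side also bounds $|1-\rho_0|$.
Adding the two bounds gives the proposition.
\end{proof}

\section{Sets containing many dilated copies of a pattern}

The map $t\mapsto d*t$ is additive, and $f_{d*t}(dx)=d^3f_t(x)$.  It follows
that
\begin{equation}\label{eqtwist}
E_{d*t}\cong E_t^{(d)},\qquad\Delta(d*t)=d^6\Delta(t),\qquad H(d*t)=d^6H(t).
\end{equation}
From now on, $h_1,\ldots,h_k$ are distinct elements of $\Lambda$, with $k\geq2$,
and an integer $h$ is identified with the triple $(h,0,0)$.  A {\it copy} is a
pair $e=(z_e,d_e)\in\Lambda\times\Z_{>1}$.  Its {\it vertices} are the $k$
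distinct points
$$v_i(e):=z_e+d_e*h_i\qquad(1\leq i\leq k).$$

\subsection{Configurations}

Let $M$ be a positive multiple of $24$, let $N\geq1$ be an integer, and let
$\eta>0$.  An {\it $(M,N,\eta)$-configuration} consists of a finite nonempty set
$\EE$ of copies, a squarefree integer $D$ that is prime to $M$ and divisible by
every $d_e$, and a residue class $\UU_0\subset\Lambda$ modulo $D^4$.  Writing
$V$ for the set of all vertices of the copies in $\EE$, we require the
following.

\begin{itemize}
\item[(i)] We have $d_e\equiv1$ and $z_e\equiv0\pmod M$ for all $e$, and
$\max_e d_e\leq(1+\eta)\min_e d_e$.  If distinct copies $e$ and $e'$ share a
vertex, then $d_e$ and $d_{e'}$ are coprime.
\item[(ii)] Every $v\in V$ is a vertex of at least $N$ copies.
\item[(iii)] For all $u\in\UU_0$ and $e\in\EE$, there is an element
$t_e(u)\in\Lambda$ with $u+z_e=d_e*t_e(u)$.
\item[(iv)] For all $u\in\UU_0$, $v\in V$, and primes $q\mid D$, either
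$f_{u+v}$ is irreducible over $\Q_q$, or $E_{u+v}$ has multiplicative reduction
at $q$ and $\ord_q\Delta(u+v)=3$.
\end{itemize}

Condition (iii) gives the identity on which the proof rests:
\begin{equation}\label{eqkey}
u+v_i(e)=d_e*(t_e(u)+h_i).
\end{equation}
Condition (iv) will ensure that the primes dividing $D$ have no effect on Selmer
groups.  If $v$ is a vertex of $e$ and $q\mid d_e$, then $q^6\mid\Delta(u+v)$ by
(\ref{eqkey}), so it is the first alternative in (iv) that holds.

To construct a configuration, it suffices to verify $\#\EE\geq N\,\#V$ in place
of (ii).  Indeed, as long as some vertex lies on fewer than $N$ copies, we
delete all the copies through it.  Fewer than $N\,\#V$ copies are deleted in
total, so a nonempty set remains, and it satisfies (i)--(iv).

\subsection{Two constructions}

We shall use the following case of a theorem of Bary-Soroker
\cite[Theorem 1.1]{Ba}.  If $q$ is an odd prime and $g_1,\ldots,g_r\in\F_q[x]$
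are distinct polynomials of degree less than $3$, then the number of monic
cubics $f\in\F_q[x]$ for which all the $f+g_j$ are irreducible is
$3^{-r}q^3+O_r(q^{5/2})$.

\begin{lemma}\label{lemconf1}
Suppose that $\Lambda=\Z^3$ and that $h_1,\ldots,h_k$ are integers.  Then an
$(M,N,\eta)$-configuration exists for all $M$, $N$, and $\eta$.
\end{lemma}

\begin{proof}
Put $n=kN$, and fix an integer $c_0\geq n^k/\eta$.  Fix an integer $y\geq n^k$
so large that the number of cubics in Bary-Soroker's theorem is positive
whenever $q>y$ and $r\leq kn^{k-1}$.  Let $Q_0$ be the product of $M$ and all
the primes up to $y$, and let $Q$ be a positive multiple of $Q_0$.  For each
$\ell\in\{0,\ldots,n-1\}^k$, define a copy by
$$d_\ell=1+Q\Bigl(c_0+\sum_{j=1}^k\ell_jn^{j-1}\Bigr),\qquad
z_\ell=-Q\sum_{j=1}^kh_j\ell_jn^{j-1}.$$
Its $i$th vertex is the integer
$$v_i(\ell)=h_i(1+Qc_0)+Q\sum_{j=1}^k(h_i-h_j)\ell_jn^{j-1},$$
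which does not depend on $\ell_i$.  So there are $n^k$ copies and at most
$kn^{k-1}=n^k/N$ vertices.

Every prime factor of $d_\ell$ is prime to $Q$, and hence exceeds $y$.  For
$\ell\neq\ell'$, the difference $d_\ell-d_{\ell'}$ is $Q$ times a nonzero
integer of absolute value less than $n^k\leq y$.  The $d_\ell$ are therefore
pairwise coprime.  The remaining parts of (i) are clear.

We may also choose $Q$ so that every $d_\ell$ is squarefree.  Indeed, among the
values $Q=Q_0,2Q_0,\ldots,ZQ_0$, the number for which this fails is at most
$$n^k\sum_{y<q\ll\sqrt Z}\Bigl(\frac Z{q^2}+1\Bigr),$$
and this is less than $Z$ for large $Z$, because $n^k\sum_{q>y}q^{-2}<1$.  We
set $D=\prod_\ell d_\ell$.

It remains to define $\UU_0$.  Let $q$ be a prime dividing $d_\ell$.  Let
$J\subset\F_q$ be the set of residues of $(v-z_\ell)/q$, as $v$ runs over the
vertices congruent to $z_\ell$ modulo $q$.  This set is nonempty, since the
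vertices of $\ell$ are among them.  Choose $a',b',c'$ so that
$x^3+(a'+j)x^2+b'x+c'$ is irreducible modulo $q$ for every $j\in J$; in
particular, $q\nmid c'$.  We impose the condition
$$u+z_\ell\equiv q*(a',b',c')\pmod{q^4}.$$
Together, these conditions define $\UU_0$, and they imply (iii).

If $v\equiv z_\ell\pmod q$, then $q^{-3}f_{u+v}(qx)$ is integral and irreducible
modulo $q$, so $f_{u+v}$ is irreducible over $\Q_q$.  Otherwise, $u+v=(a,b,c)$
satisfies $q\nmid a$, $q^2\mid b$, and $\ord_qc=3$.  The reduction
$y^2=x^2(x+a)$ then has a node, and
\begin{equation}\label{eqdisc}
\Delta(a,b,c)=a^2b^2-4b^3-4a^3c-27c^2+18abc
\end{equation}
has valuation $3$.  This proves (iv).
\end{proof}

The construction above uses the fact that twisting acts linearly on $a$.  For
the other coefficients we use the divisibility of the shifts instead.

\begin{lemma}\label{lemconf2}
Given $k$, $M$, $N$, and $\eta$, there is a positive integer $m$ such that an
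$(M,N,\eta)$-configuration exists whenever $h_1,\ldots,h_k\in m\Lambda$.
\end{lemma}

\begin{proof}
Put $n=k^3N$.  By the prime number theorem in progressions, there are distinct
primes $q_1,\ldots,q_n\equiv1\pmod M$ whose ratios are at most $1+\eta$.  Let
$D=q_1\cdots q_n$ and $m=MD^4$.  Given $\HH=\{h_1,\ldots,h_k\}\subset m\Lambda$,
form the sumsets
$$W=\sum_{j=1}^nq_j*\HH,\qquad W_j=\sum_{j'\neq j}q_{j'}*\HH.$$
Then $\#W_j\geq\#W/k$.  For $z\in W_j$, the copy $(z,q_j)$ has its vertices in
$W$, and it shares a vertex with at most $k^2$ copies of the form $(z',q_j)$,
itself included.  So for each $j$ we can select at least $\#W/k^3$ of these
copies with pairwise disjoint sets of vertices.  Let $\EE$ be the set of all the
selected copies.  Then $\#\EE\geq N\,\#W\geq N\,\#V$, and (i) holds.

For each $q\mid D$, choose a cubic $x^3+b'x+c'$ that is irreducible modulo $q$,
and impose the condition $u\equiv q*(0,b',c')\pmod{q^4}$.  Every vertex and
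every $z_e$ is divisible by $D^4$, so (iii) holds, and so does the first
alternative in (iv).
\end{proof}

\subsection{Choosing the labels}

The next lemma is the source of the independence in Theorem \ref{thsel}.  Its
point is that the labels are chosen before the sets $G_{v,i}$.

\begin{lemma}\label{lemlabel}
Let $\Omega$ be a finite nonempty set, let $\eta>0$, and let $N$ be sufficiently
large in terms of $k$, $\#\Omega$, and $\eta$.  Let $\EE$ be a finite nonempty
set of copies satisfying {\rm (ii)}.  Then there are labels
$\omega(e,i)\in\Omega$, for $e\in\EE$ and $1\leq i\leq k$, such that:
\begin{itemize}
\item[{\rm (a)}] for each $v\in V$ and $\omega\in\Omega$, there is a pair
$(e,i)$ with $v_i(e)=v$ and $\omega(e,i)=\omega$;
\item[{\rm (b)}] for every collection of subsets $G_{v,i}\subset\Omega$, indexed
by $v\in V$ and $1\leq i\leq k$, we have
$$\biggl|\,\frac1{\#\EE}\sum_{e\in\EE}\biggl(\,\prod_{i=1}^k
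1_{G_{v_i(e),i}}(\omega(e,i))-\prod_{i=1}^k
\frac{\#G_{v_i(e),i}}{\#\Omega}\biggr)\biggr|\;\leq\;\eta.$$
\end{itemize}
\end{lemma}

\begin{proof}
By (ii), we have $\#V\leq k\,\#\EE/N$.  At each vertex, choose $\#\Omega$ of the
copies through it, and give them all the different labels at that vertex.  This
ensures (a).  The number of copies involved is at most $k\,\#\Omega\,\#\EE/N$,
which is at most $\eta\,\#\EE/2$ for large $N$.

Choose all the remaining labels independently and uniformly at random.  Fix a
collection $(G_{v,i})$.  The summands in (b) belonging to the copies not
involved above are independent, have mean zero, and range over intervals of
length $1$.  By Hoeffding's inequality, their sum exceeds $\eta\,\#\EE/2$ in
absolute value with probability at most $2\exp(-\eta^2\#\EE/2)$.  The number of
collections $(G_{v,i})$ is
$$2^{k\,\#\Omega\,\#V}\leq2^{k^2\#\Omega\,\#\EE/N}.$$
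Since $\#\EE\geq N$, the product of these two quantities is less than $1$ for
large $N$.  Some choice of labels therefore satisfies (b) for every collection.
\end{proof}

\section{The joint distribution of $2$-Selmer ranks (Proofs of Theorems
\ref{thsel} and \ref{thshort})}

We prove both theorems together.  By adding an extra shift if necessary, we may
assume that $k\geq2$.

\subsection{Construction of the family}\label{s51}

Put $\eta=\epsilon/(6k+8)$, and let $C$ be the constant of Proposition
\ref{propcount}.  Choose, in turn, positive integers $Y$, $R$, and $\nu$ such
that
\begin{equation}\label{eqparams}
C/Y\leq\eta,\qquad 2^{-R}C+5\sum_{n>R}\alpha_n\leq\eta,\qquad
K_RC\nu^{-1/2}\leq\eta.
\end{equation}
Let $\Omega=\{\pm1\}^\nu$, and take $N$ as in Lemma \ref{lemlabel}.  Let $M$ be
a multiple of $24$ and of all the primes up to $Y$.  For Theorem \ref{thsel}, we
also make $M$ a multiple of the modulus of the given residue class, and we take
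the $(M,N,\eta)$-configuration of Lemma \ref{lemconf1}.  For Theorem
\ref{thshort}, we take the integer $m$ and the configuration of Lemma
\ref{lemconf2}; note that $m$ depends only on $k$ and $\epsilon$.  In both
cases, we fix labels $\omega(e,i)$ as in Lemma \ref{lemlabel}.

We now realize the labels as Legendre symbols.  For an integer $r$, let
$\tau=(0,-3r^2,2r^3)$, so that $f_\tau(x)=(x-r)^2(x+2r)$.  If $h=(a,b,c)$ is
nonzero, then $\Delta(\tau+h)$ is a nonzero polynomial in $r$.  Indeed, by
(\ref{eqdisc}), its leading term is the first nonzero one of $-108ar^5$,
$-108br^4$, and $-108cr^3$.  We may thus fix $r\neq0$ such that
$\Delta(\tau+v'-v)\neq0$ for all distinct $v,v'\in V$.

For each $v\in V$, choose a set of $\nu$ primes
$P_v=\{p_{v,1},\ldots,p_{v,\nu}\}$ such that
\begin{equation}\label{eqlegendre}
\Bigl(\frac{d_e}{p_{v,j}}\Bigr)=\omega(e,i)_j
\qquad\mbox{whenever }v_i(e)=v.
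\end{equation}
There are infinitely many choices for each $p_{v,j}$, because the integers $d_e$
belonging to the copies through $v$ are squarefree, pairwise coprime, and
greater than $1$.  We may therefore take the sets $P_v$ to be disjoint, and
their elements to divide neither $rMD$ nor any of the nonzero integers
$\Delta(\tau+v'-v)$.

Let $T$ consist of the primes dividing $MD$ and the primes in the sets $P_v$.
We consider the elements $u\in\UU_0$ that satisfy
\begin{equation}\label{eqswitch}
f_{u+v}(x)\equiv\bigl((x-r)^2-p^2\bigr)(x+2r)\pmod{p^3}
\qquad\mbox{for all $v\in V$ and $p\in P_v$},
\end{equation}
and that, in the case of Theorem \ref{thsel}, lie in the given residue class.
These conditions are compatible by the Chinese remainder theorem.  The cubic on
the right of (\ref{eqswitch}) has no $x^2$-term, so the condition makes sense
for both lattices $\Lambda$.  Its discriminant is $4p^2(9r^2-p^2)^2$.  Hence
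each $p\in P_v$ is a switch for $E_{u+v}$.  For $v'\neq v$, we have
$u+v'\equiv\tau+v'-v\pmod p$, so $p\nmid\Delta(u+v')$.

Let $\UU$ be a single residue class of such elements $u$, modulo a power of
$\prod_{p\in T}p$ so high that $\ord_p\Delta(u+v)$ is constant on $\UU$ for all
$p\in T$ and $v\in V$.  We define
$$\FF_e:=t_e(\UU),\qquad\FF:=\bigcup_{e\in\EE}\FF_e.$$
Each translate $\FF_e+h_i$ is a $T$-family, and the primes in $P_{v_i(e)}$ are
switches for all of its curves.  By (i), we have $t_e(u)\equiv u\pmod M$, so
$\FF$ lies in the given residue class.

The sets $\FF_e$ are disjoint.  Indeed, if $t\in\FF_e$, then by (\ref{eqkey})
the prime $p_{v,1}$ divides $\Delta(t+h_i)$ exactly when $v=v_i(e)$.  So $t$
determines $v_1(e)$ and $v_2(e)$, and these two points determine $d_e$ and
$z_e$.

\subsection{The Selmer groups at one vertex}

By (\ref{eqtwist}) and (\ref{eqkey}), if $v_i(e)=v$ then
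\begin{equation}\label{eqcurve}
E_{t_e(u)+h_i}\cong E_{u+v}^{(d_e)},
\end{equation}
and $t_e(u)+h_i$ is clean if and only if $u+v$ is clean.

\begin{lemma}\label{lemvertex}
Let $u\in\UU$ and $v\in V$, and suppose that $u+v$ is clean.  As $e$ runs over
the copies through $v$, the curves $E_{u+v}^{(d_e)}$ have the same local
condition $L_p$ at every place $p\notin P_v$.  Consequently, the Selmer group of
the curve $(\ref{eqcurve})$ depends only on $u$, $v$, and the label
$\omega(e,i)$.
\end{lemma}

\begin{proof}
Let $e\neq e'$ be copies through $v$.  We apply Lemma \ref{lemMR}(b) to
$E=E_{u+v}^{(d_e)}$ and $d=d_ed_{e'}$.

If $p=\infty$ or $p\mid M$, then $d$ is a square in $\Q_p$, since $d>0$ and
$d\equiv1\pmod M$.  Next let $p\mid D$.  In the first alternative of (iv), we
have $E(\Q_p)[2]=0$.  In the second, we have $p\nmid d$, and $E$ has
multiplicative reduction with discriminant of valuation $3$.  Every other prime
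$p\notin P_v$ is at least $5$, is prime to $d$, and satisfies
$\ord_p\Delta(u+v)\leq1$.  At such a prime, $E$ has either good reduction, or
multiplicative reduction with discriminant of valuation $1$.  This proves the
first assertion.

If $e$ and $e'$ have the same label at $v$, then $d$ is also a square at each
prime in $P_v$, by (\ref{eqlegendre}).  All the local conditions then agree.
\end{proof}

For each $v\in V$ and $\omega\in\Omega$, fix a pair $(e,i)$ as in Lemma
\ref{lemlabel}(a), and let $E_{u,v}^\omega$ be the corresponding curve
(\ref{eqcurve}).  When $u+v$ is clean, these curves form a cube of twists with
respect to $P_v$, by Lemma \ref{lemvertex}.  We denote its distribution of
Selmer ranks by $\pi^{u,v}$.

\begin{proposition}\label{propvertex}
For every $v\in V$, we have
$$\Avg\bigl(1-1_\clean(u+v);\,\UU\bigr)\leq\eta,\qquad
\Avg\bigl(1_\clean(u+v)\,\|\pi^{u,v}-\alpha\|;\,\UU\bigr)\leq4\eta.$$
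\end{proposition}

\begin{proof}
Fix $(e,i)$ with $v_i(e)=v$, and let $\CC=\FF_e+h_i$.  The map
$u\mapsto t_e(u)+h_i$ is a bijection from $\UU$ to $\CC$.  It is the inverse of
$t\mapsto d_e*t$, composed with a fixed translation.  Hence it carries $\UU(X)$
into $\CC(X')$, for some $X'\sim X/d_e^6$, and $\#\CC(X')\sim\#\UU(X)$.  The
three bounds of Proposition \ref{propcount} for $\CC$ therefore hold for
averages over $\UU$.

Since $T$ contains all the primes up to $Y$, the first of these bounds is at
most $C/Y\leq\eta$.  We apply the other two to each curve $E^\omega_{u,v}$ and
take the mean over $\omega$.  This bounds the averages of
$1_\clean\cdot\overline S$ and $1_\clean\cdot\overline B$ by $C$ and
$C\nu^{-1/2}$, respectively.  The second assertion now follows from Proposition
\ref{propcube} and (\ref{eqparams}).
\end{proof}

\subsection{Independence of the vertices}

Fix $\Sigma_1,\ldots,\Sigma_k\subset\Z_{\geq0}$, and put
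$\theta=\prod_i\alpha(\Sigma_i)$.  Let $\PP$ be the set of $t\in\FF$ such that
$s(E_{t+h_i})\in\Sigma_i$ for every $i$.  For $u\in\UU$, let $\Pi(u)$ be the
proportion of copies $e\in\EE$ for which $t_e(u)\in\PP$.

Given $u$, we define
$$G_{v,i}:=\{\omega\in\Omega:\ s(E^\omega_{u,v})\in\Sigma_i\}$$
if $u+v$ is clean, and $G_{v,i}:=\emptyset$ otherwise.  Suppose that $u+v_i(e)$
is clean for every $i$.  Then, by Lemma \ref{lemvertex}, we have $t_e(u)\in\PP$
if and only if $\omega(e,i)\in G_{v_i(e),i}$ for every $i$.  Furthermore, when
$u+v$ is clean, the ratio $\#G_{v,i}/\#\Omega$ differs from $\alpha(\Sigma_i)$
by at most $\|\pi^{u,v}-\alpha\|$.

The sets $G_{v,i}$ depend on $u$ in a way that we do not know, but Lemma
\ref{lemlabel}(b) holds for all collections of sets.  Since
$|\prod x_i-\prod y_i|\leq\sum|x_i-y_i|$ for numbers in $[0,1]$, it yields
$$|\Pi(u)-\theta|\;\leq\;\eta+\frac1{\#\EE}\sum_{e\in\EE}\sum_{i=1}^k
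\delta(u,v_i(e)),$$
where $\delta(u,v)=\|\pi^{u,v}-\alpha\|$ if $u+v$ is clean, and $\delta(u,v)=2$
otherwise.  By Proposition \ref{propvertex}, we conclude that
\begin{equation}\label{eqmain}
\Avg\bigl(|\Pi-\theta|;\,\UU\bigr)\leq(6k+1)\eta.
\end{equation}

It remains to convert (\ref{eqmain}) into a statement about $\FF$.  The sets
$t_e(\UU(X))$ are disjoint and of equal size.  So the mean of $\Pi$ over
$\UU(X)$ is exactly the proportion of elements of
$$\FF'_X:=\bigcup_{e\in\EE}t_e(\UU(X))$$
that lie in $\PP$.  Let $\kappa=6$ if $\Lambda=\Z^3$, and $\kappa=5$ otherwise.
Then $\#\FF_e(X)$ is asymptotic to a positive constant times $X^{\kappa/6}$, and
the sets $t_e(\UU(X))$ and $\FF_e(X/d_e^6)$ differ in $o(X^{\kappa/6})$
elements.

Put $d=\min_ed_e$.  Apart from $o(X^{\kappa/6})$ elements, $\FF'_X$ is contained
in $\FF(X/d^6)$.  By (i), it fills a proportion of that set which is at least
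$(1+\eta)^{-\kappa}-o(1)\geq1-6\eta-o(1)$.  The upper and lower densities of
$\PP$ in $\FF$ therefore differ from $\theta$ by at most
$(6k+1)\eta+6\eta<\epsilon$.  This proves Theorems \ref{thsel} and
\ref{thshort}.

\section{Every finite pattern of ranks $0$ and $1$ occurs}

Let $\FF$ be the family constructed in \S\ref{s51}.  By the remark following
(\ref{eqkey}), for $t\in\FF_e$ the cubic $f_{t+h_i}$ is irreducible over $\Q_q$
for every prime $q\mid d_e$.  So none of the curves $E_{t+h_i}$ has a rational
point of order $2$.

For a curve $E$ with no such point, the corank of the $2^\infty$-Selmer group is
at most $s(E)$.  It also has the same parity as $s(E)$, because the
Cassels--Tate pairing is alternating.  In particular, the corank equals $s(E)$
when $s(E)\leq1$.

\subsection{Root numbers}

By the $2$-parity theorem of Monsky \cite{Mo} (see also \cite{DD}), the root
number of an elliptic curve over $\Q$ is $+1$ exactly when its $2^\infty$-Selmer
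corank is even.  For our curves, we thus have $w(E)=(-1)^{s(E)}$.  The
distribution $\alpha$ gives mass $1/2$ to the even integers and $1/2$ to the odd
integers \cite{PR}.  We take each $\Sigma_i$ to be one of these two sets.
Theorem \ref{thsel} then shows that every pattern of root numbers has upper and
lower density in $\FF$ within $\epsilon$ of $2^{-k}$.  Since $\FF$ has positive
density in $\Z^3$, any choice of $\epsilon<2^{-k}$ gives Corollary
\ref{corroot}.

\subsection{Ranks}

A curve with $s(E)=0$ has rank $0$.  For rank $1$ we use the main result of the
preprint \cite{O1}:

\begin{theorem}[\cite{O1}]\label{thconverse}
Let $E/\Q$ be an elliptic curve and let $p$ be a prime.  If the
$p^\infty$-Selmer group of $E$ has corank $r\in\{0,1\}$, then the rank and the
analytic rank of $E$ both equal $r$, and the Tate--Shafarevich group of $E$ is
finite.
\end{theorem}

\noindent{\bf Proof of Theorem \ref{thrank}:}
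We apply Theorem \ref{thsel} with $\Sigma_i=\{r_i\}$ and
$\epsilon=\alpha_0^k/2$.  Since $\alpha_1=2\alpha_0$, the triples with
$s(E_{a+h_i,b,c})=r_i$ for every $i$ have lower density at least $\alpha_0^k/2$
in $\FF$.  They therefore form a positive proportion of all triples.  For such a
triple, the $i$th curve has $2^\infty$-Selmer corank $r_i$.  It has rank $r_i$
by descent if $r_i=0$, and by Theorem \ref{thconverse} if $r_i=1$.
$\Box$\vspace{2ex}

Theorem \ref{thconverse} shows that the same curves have analytic rank $r_i$ and
finite Tate--Shafarevich group.  The same argument applies to Theorem
\ref{thshort}.  It shows, for example, that for each $k$ there is an integer $m$
such that every string in $\{0,1\}^k$ is the string of ranks of
$E_{A,B+m},\ldots,E_{A,B+km}$ for a positive proportion of pairs $(A,B)$.

\vspace{2ex}
\noindent{\bf Proof of Corollary \ref{cordense}:}
The variety is flat over the space $\A^3$ of triples $(a,b,c)$, and its fibers
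are products of affine Weierstrass cubics, so it is irreducible.  By Theorem
\ref{thrank}, for a positive proportion of integer triples the fiber is a
product of curves that each have infinitely many rational points.  The rational
points are Zariski dense in each such fiber.  A set of integer triples of
positive lower density is Zariski dense in $\A^3$, and the corollary follows.
$\Box$

\end{document}
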